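# Wireless Information and Power Transfer: Dynamic Power Splitting as a Single Water-Filling Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A receiver that is powered by the signal it decodes must trade rate against harvested energy. For a fading link with a power splitter, Liu, Zhang and Chua found the jointly optimal transmit power and splitting ratio under average and peak power constraints. Their proof uses a time-sharing theorem and a nested comparison of subproblems. We give a short, self-contained proof that needs neither. When the power used for decoding is held fixed, the Lagrangian is linear in the transmit power, and each fading state reduces to one water-filling problem. A two-sided inequality at a minimizer of the dual function then shows that the resulting policy is feasible and optimal. The proof also gives existence and uniqueness, covers every achievable energy target, and requires no fading density. The results for constant transmit power and for several receive antennas follow at once.

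## I. Introduction

Radio signals carry energy as well as data. The trade-off between the two was studied by Varshney [2] and by Grover and Sahai [3] for a receiver that can use the whole signal for both purposes. Zhang and Ho [4] considered the more practical *power splitting* receiver, which divides the signal between a decoder and a harvester. Liu, Zhang and Chua [1] let the division depend on the fading state, a scheme they call *dynamic power splitting* (DPS). Their main theorem [1, Proposition 4.2] gives the optimal policy when channel state information is available at the transmitter (CSIT).

The proof in [1] has two parts. First, a time-sharing property is established, so that the theory of Yu and Lui [5] gives a zero duality gap. Second, the Lagrangian is maximized over the splitting ratio. This leaves two competing subproblems in the transmit power, which are compared through cases, subcases and three separate estimates.

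The time-sharing route is also taken in later work on wiretap channels [6] and on nonlinear harvesters [7]. The closest work to ours is that of Kang, Chun, Kim and Kim [7]. For a sigmoidal harvester, they take the powers assigned to the two circuits as variables [7, Appendix C]. We use the same substitution and claim no credit for it. Water-filling over fading states goes back to [8]. Our duality step adapts two classical ideas, Everett's sufficiency argument [9] and Danskin's differentiation of a maximum [10]. We prove what we need directly, so no result of these papers is assumed.

This paper makes the following contributions.

- We eliminate the transmit power first, rather than the splitting ratio. What remains is water-filling at the price $\max(\beta,\lambda h)$, where $h$ is the channel gain and $\lambda,\beta$ are the multipliers. There are no competing subproblems, and all the regimes in [1] come from one formula.
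- We obtain feasibility, optimality and a zero duality gap together, from the continuity of that formula in $(\lambda,\beta)$. The only tools are dominated convergence and the attainment of a minimum by a continuous function on a compact set. No time-sharing, separation or duality theorem is used.

Sections II and III set up the model and state two lemmas. Section IV gives the optimal policies for the single-input single-output (SISO) channel, Section V treats the single-input multiple-output (SIMO) channel, and Section VI concludes. The proofs are in the Appendix. The ideal-receiver bound and the antenna-switching algorithm of [1] are separate results and are not revisited.

## II. System Model

We use the model of [1]. In fading state $\nu$ the channel power gain is $h(\nu)\ge0$. We assume that

$$E[h]<\infty,\qquad \Pr(h=t)=0\quad\text{for every } t\ge 0. \tag{1}$$

The first condition is implicit in [1], since otherwise the harvestable energy is infinite. The second is weaker than the continuous density assumed there. After discarding a null set, we have $h>0$ in every state.

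Fix a noise power $\sigma^2>0$ and power limits $0<P_{\rm avg}\le P_{\rm peak}<\infty$. A *policy* $\pi=(p,\alpha)$ consists of measurable functions $p(\nu)\in[0,P_{\rm peak}]$ and $\alpha(\nu)\in[0,1]$. Here $p$ is the transmit power, and $\alpha$ is the fraction of the received power sent to the decoder. We identify policies that agree almost surely, ignoring the value of $\alpha$ where $p=0$.

With $\nu$ suppressed and natural logarithms, the rate and the harvested energy in a state are

$$r=\log\Big(1+\frac{\alpha hp}{\sigma^2}\Big),\qquad Q=(1-\alpha)hp. \tag{2}$$

Both lie between $0$ and a fixed multiple of $h$, so both are integrable.

## III. Rate and Energy Trade-off in the SISO Fading Channel

The boundary of the rate-energy region is traced by maximizing the ergodic rate for each energy target $\bar Q$. Without CSIT the transmit power is a constant $P>0$, and the problem is

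$$\text{(P1)}:\quad \max_{\alpha}\ E[r]\quad\text{subject to}\quad E[Q]\ge\bar Q,\quad p\equiv P.$$

With CSIT it is

$$\text{(P2)}:\quad \max_{p,\alpha}\ E[r]\quad\text{subject to}\quad E[Q]\ge\bar Q,\quad E[p]\le P_{\rm avg}.$$

Let $Q_{\max}$ be the supremum of $E[Q]$ over policies with $E[p]\le P_{\rm avg}$. Write

$$R(\pi)=E[r],\qquad s(\pi)=\big(E[Q]-\bar Q,\ P_{\rm avg}-E[p]\big),$$

so that $\pi$ is feasible for (P2) exactly when $s(\pi)\ge0$ componentwise. For $\theta=(\lambda,\beta)\in[0,\infty)^2$, the Lagrangian and the dual function are

$$L(\pi,\theta)=R(\pi)+\theta\cdot s(\pi),\qquad g(\theta)=\sup_\pi L(\pi,\theta).$$

An *optimal dual solution* is a minimizer of $g$ on $[0,\infty)^2$.

Put $[z]_a^b=\max(a,\min(z,b))$, $z^+=\max(z,0)$ and $1/0=\infty$. Define the policy $\pi_\theta=(p_\theta,\alpha_\theta)$ by

$$x_\theta=\left[\frac{1}{\max(\beta,\lambda h)}-\frac{\sigma^2}{h}\right]_0^{P_{\rm peak}},\qquad
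p_\theta=\begin{cases}P_{\rm peak},&\lambda h>\beta,\\ x_\theta,&\lambda h\le\beta,\end{cases} \tag{3}$$

and $\alpha_\theta=x_\theta/p_\theta$, with $\alpha_\theta=1$ where $p_\theta=0$.

**Lemma 3.1.** *For every $\theta\in[0,\infty)^2$, the policy $\pi_\theta$ is the unique maximizer of $L(\cdot,\theta)$.*

*Proof:* See Appendix A.

Formula (3) has a simple reading. A unit of transmit power costs $\beta$ and earns $\lambda h$ if it is harvested. When $\lambda h>\beta$, the transmitter runs at its peak, and decoding a unit means giving up $\lambda h$. Otherwise power is sent only for decoding, at cost $\beta$. In both cases the decoder pays $\max(\beta,\lambda h)$.

**Lemma 3.2.** *Let $0\le\bar Q\le Q_{\max}$.*

1. *An optimal dual solution exists.*
2. *For every optimal dual solution $\theta^*=(\lambda^*,\beta^*)$, the policy $\pi_{\theta^*}$ is the unique optimal solution of (P2), and $R(\pi_{\theta^*})=g(\theta^*)$.*
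3. *If $\bar Q<Q_{\max}$, every optimal dual solution has $\lambda^*<1/\sigma^2$. If $\bar Q=Q_{\max}$, there is one with $\lambda^*=1/\sigma^2$.*

*Proof:* See Appendix B.

These two lemmas solve (P2). It remains to write the solution in the form given in [1].

## IV. Optimal Policy for the SISO Fading Channel

### A. The Case Without CSIT

The dual function of (P1) is $g_1(\lambda)=\sup_\alpha\{E[r]+\lambda(E[Q]-\bar Q)\}$, with $p\equiv P$ and $\lambda\ge0$. The following is [1, Proposition 4.1].

**Proposition 4.1.** *Let $0\le\bar Q\le P\,E[h]$. Then $g_1$ has a minimizer, and for every minimizer $\lambda^*$ the unique optimal solution of (P1) is*

$$\alpha^*=\left[\frac{1}{\lambda^*hP}-\frac{\sigma^2}{hP}\right]_0^1. \tag{4}$$

*Proof:* See Appendix C.

Thus the decoder takes all the received power up to the level $(1/\lambda^*-\sigma^2)^+$, and the excess is harvested.

### B. The Case With CSIT

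We now state the main theorem, [1, Proposition 4.2].

**Proposition 4.2.** *Let $0\le\bar Q\le Q_{\max}$, and let $(\lambda^*,\beta^*)$ be any optimal dual solution. If $\lambda^*>0$, set*

$$\tilde h=\frac{(1/\lambda^*-\sigma^2)^+}{P_{\rm peak}}.$$

*Then the unique optimal solution of (P2) is as follows. If $\beta^*/\lambda^*\le\tilde h$,*

$$\begin{cases}
p^*=P_{\rm peak},\ \ \alpha^*=\tilde h/h, & h\ge\tilde h,\\[2pt]
p^*=P_{\rm peak},\ \ \alpha^*=1, & \dfrac{\beta^*\sigma^2}{1-\beta^*P_{\rm peak}}\le h<\tilde h,\\[8pt]
p^*=\dfrac1{\beta^*}-\dfrac{\sigma^2}{h},\ \ \alpha^*=1, & \beta^*\sigma^2\le h<\dfrac{\beta^*\sigma^2}{1-\beta^*P_{\rm peak}},\\[8pt]
p^*=0, & \text{otherwise.}
\end{cases} \tag{5}$$

*If $\beta^*/\lambda^*>\tilde h$,*

$$\begin{cases}
p^*=P_{\rm peak},\ \ \alpha^*=\tilde h/h, & h\ge\beta^*/\lambda^*,\\[2pt]
p^*=\dfrac1{\beta^*}-\dfrac{\sigma^2}{h},\ \ \alpha^*=1, & \beta^*\sigma^2\le h<\beta^*/\lambda^*,\\[8pt]
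p^*=0, & \text{otherwise.}
\end{cases} \tag{6}$$

*The value $\lambda^*=0$ can occur only when $\bar Q=0$. In that case $\alpha^*=1$ and $p^*=[1/\beta^*-\sigma^2/h]_0^{P_{\rm peak}}$.*

*Proof:* See Appendix D.

**Remark 4.1.** In [1], $\tilde h$ is defined without the positive part, and $\lambda^*<1/\sigma^2$ is asserted for all $0\le\bar Q\le Q_{\max}$. By Lemma 3.2, that inequality holds for $\bar Q<Q_{\max}$, where the two definitions therefore agree, but fails at $\bar Q=Q_{\max}$. With the positive part, the formulas hold for every optimal dual solution at this endpoint too.

## V. Extension: Dynamic Power Splitting for the SIMO Fading Channel

Suppose that receive antenna $m\in\{1,\dots,M\}$ has gain $h_m$ and splitting ratio $\alpha_m$. With maximal ratio combining,

$$r=\log\Big(1+\frac{p}{\sigma^2}\sum_m\alpha_mh_m\Big),\qquad Q=p\sum_m(1-\alpha_m)h_m.$$

**Corollary 5.1.** *If $h=\sum_m h_m$ satisfies (1), then with or without CSIT an optimal policy is obtained by applying Section IV to $h$ and setting $\alpha_m=\alpha^*$ for all $m$.*

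*Proof:* The reduction is the one in [1, Section V]. For $\alpha=\sum_m\alpha_mh_m/h\in[0,1]$, the expressions above equal those in (2). Conversely, any $\alpha$ is realized by taking $\alpha_m=\alpha$ for all $m$. ∎

## VI. Conclusion

The optimal DPS policy of Liu, Zhang and Chua is peak-limited water-filling at the price $\max(\beta^*,\lambda^*h)$, topped up to peak power for harvesting whenever $\lambda^*h>\beta^*$. This description comes from one linear maximization and one derivative. Its continuity in the multipliers is enough to prove global optimality.

## Appendix

### A. Proof of Lemma 3.1

Fix a state and put $x=\alpha p$. The pair $(x,p)$ ranges over $0\le x\le p\le P_{\rm peak}$. Up to a constant independent of the policy, $L$ is the expectation of

$$r+\lambda Q-\beta p=\log\Big(1+\frac{hx}{\sigma^2}\Big)-\lambda hx+(\lambda h-\beta)\,p .$$

This is linear in $p\in[x,P_{\rm peak}]$. It is therefore maximized by $p=P_{\rm peak}$ if $\lambda h>\beta$, and by $p=x$ otherwise. In both cases the maximum equals

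$$\log\Big(1+\frac{hx}{\sigma^2}\Big)-\max(\beta,\lambda h)\,x+(\lambda h-\beta)^+P_{\rm peak}.$$

The derivative in $x$ is $(x+\sigma^2/h)^{-1}-\max(\beta,\lambda h)$, which is strictly decreasing. Hence $x_\theta$ is the unique maximizer on $[0,P_{\rm peak}]$.

The maximizing $p$ is also unique unless $\lambda h=\beta$. For $\theta\ne0$ this event is null by (1). For $\theta=0$, the value $x_\theta=P_{\rm peak}$ forces $p=P_{\rm peak}$. Taking expectations proves the lemma. ∎

### B. Proof of Lemma 3.2

Let $\theta_n\to\theta$. By (3), $x_{\theta_n}\to x_\theta$ in every state. Also $p_{\theta_n}\to p_\theta$ almost surely: for $\theta\ne0$ this holds off the null event $\{\lambda h=\beta\}$, and for $\theta=0$ it follows from $x_{\theta_n}\le p_{\theta_n}\le P_{\rm peak}=x_\theta$. By dominated convergence, $R(\pi_\theta)$ and $s(\pi_\theta)$ are continuous in $\theta$. So is $g(\theta)$, which equals $L(\pi_\theta,\theta)$ by Lemma 3.1.

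*Part 2.* Let $\theta^*$ minimize $g$, and write $\pi^*=\pi_{\theta^*}$. For $\theta\in[0,\infty)^2$ and $0<\epsilon\le1$, put $\theta_\epsilon=\theta^*+\epsilon(\theta-\theta^*)$. Then

$$L(\pi_{\theta_\epsilon},\theta^*)\le g(\theta^*)\le g(\theta_\epsilon)=L(\pi_{\theta_\epsilon},\theta_\epsilon).$$

The right end minus the left end is $\epsilon(\theta-\theta^*)\cdot s(\pi_{\theta_\epsilon})$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives

$$(\theta-\theta^*)\cdot s(\pi^*)\ge0 .$$

The choices $\theta=\theta^*+(1,0)$ and $\theta=\theta^*+(0,1)$ show that $s(\pi^*)\ge0$, so $\pi^*$ is feasible. The choice $\theta=0$ then shows that $\theta^*\cdot s(\pi^*)=0$. Hence every feasible $\pi$ satisfies

$$R(\pi)\le L(\pi,\theta^*)\le g(\theta^*)=R(\pi^*),$$

and by Lemma 3.1 equality forces $\pi=\pi^*$.

*Parts 1 and 3 for $\bar Q<Q_{\max}$.* Take a policy with $E[p]\le P_{\rm avg}$ and $E[Q]>\bar Q$. Replace $p$ by $(1-\delta)p$ and $\alpha$ by $\max(\alpha,\delta)$. For small $\delta>0$, the new policy $\pi^\circ$ has $R(\pi^\circ)>0$, and both entries of $s(\pi^\circ)$ are positive. Thus $g(\theta)\ge\theta\cdot s(\pi^\circ)\to\infty$ as $|\theta|\to\infty$, and the continuous function $g$ has a minimizer.

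If a minimizer had $\lambda^*\ge1/\sigma^2$, then (3) would give $x_{\theta^*}\equiv0$. By Part 2 the optimal rate would be zero, contradicting $R(\pi^\circ)>0$.

*Parts 1 and 3 for $\bar Q=Q_{\max}$.* Policies with $E[p]\le P_{\rm avg}$ and $E[Q]$ tending to $Q_{\max}$ show that $g\ge0$ everywhere. By (1), there is a $t\ge0$ with $\Pr(h>t)=P_{\rm avg}/P_{\rm peak}$. For $\theta=(1,t)/\sigma^2$, formula (3) gives $x_\theta\equiv0$ and $E[p_\theta]=P_{\rm avg}$. Therefore $g(\theta)=(E[hp_\theta]-Q_{\max})/\sigma^2\le0$, and this $\theta$ is a minimizer. ∎

### C. Proof of Proposition 4.1

Consider (P2) with $P_{\rm avg}=P_{\rm peak}=P$, for which $Q_{\max}=P\,E[h]$. By (3), the policy $\pi_{(\lambda,0)}$ has $p\equiv P$. Lemma 3.1 therefore gives

$$g_1(\lambda)=g(\lambda,0)=L\big(\pi_{(\lambda,0)},(\lambda,\beta)\big)\le g(\lambda,\beta)\qquad\text{for all }\lambda,\beta\ge0 .$$

Since $g$ has a minimizer, so does $g_1$, and every minimizer $\lambda^*$ of $g_1$ yields a minimizer $(\lambda^*,0)$ of $g$. By Lemma 3.2, $\pi_{(\lambda^*,0)}$ is the unique optimum of (P2). It has $p\equiv P$, so it is also the unique optimum of the more restricted problem (P1). Its splitting ratio is (4). ∎

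### D. Proof of Proposition 4.2

By Lemma 3.2, it suffices to write out (3) at $\theta^*$. We drop the stars. If $\lambda=0$, then (3) is the stated water-filling policy. It harvests nothing, so feasibility forces $\bar Q=0$.

Let $\lambda>0$, and put $t=\beta/\lambda$ and $w(h)=1/\beta-\sigma^2/h$. Then (3) reads

$$(p,\alpha)=\begin{cases}\big(P_{\rm peak},\ \min(1,\tilde h/h)\big),&h>t,\\[2pt] \big([w(h)]_0^{P_{\rm peak}},\ 1\big),&h\le t.\end{cases} \tag{7}$$

If $\beta=0$, only the first line occurs, and it is (5). If $\beta>0$, then $w$ is increasing, vanishes at $\beta\sigma^2$, and satisfies

$$w(t)^+=P_{\rm peak}\,\tilde h/t .$$

When $t\le\tilde h$, the function $w$ thus reaches $P_{\rm peak}$ at the point $\beta\sigma^2/(1-\beta P_{\rm peak})\le t$, and (7) is (5). When $t>\tilde h$, we have $w<P_{\rm peak}$ for $h\le t$ and $\tilde h/h<1$ for $h>t$. Then (7) is (6), apart from the null event $\{h=t\}$. ∎

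## References

[1] L. Liu, R. Zhang, and K.-C. Chua, "Wireless information and power transfer: A dynamic power splitting approach," *IEEE Trans. Commun.*, vol. 61, no. 9, 2013. arXiv:1302.0585.

[2] L. R. Varshney, "Transporting information and energy simultaneously," in *Proc. IEEE ISIT*, 2008.

[3] P. Grover and A. Sahai, "Shannon meets Tesla: Wireless information and power transfer," in *Proc. IEEE ISIT*, 2010.

[4] R. Zhang and C. K. Ho, "MIMO broadcasting for simultaneous wireless information and power transfer," *IEEE Trans. Wireless Commun.*, vol. 12, no. 5, 2013.

[5] W. Yu and R. Lui, "Dual methods for nonconvex spectrum optimization of multicarrier systems," *IEEE Trans. Commun.*, vol. 54, no. 7, 2006.

[6] H. Xing, L. Liu, and R. Zhang, "Secrecy wireless information and power transfer in fading wiretap channel," arXiv:1408.1987, 2014.

[7] J.-M. Kang, C.-J. Chun, I.-M. Kim, and D. I. Kim, "Dynamic power splitting for SWIPT with nonlinear energy harvesting in ergodic fading channel," arXiv:1804.07398, 2018.

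[8] A. J. Goldsmith and P. P. Varaiya, "Capacity of fading channels with channel side information," *IEEE Trans. Inf. Theory*, vol. 43, no. 6, 1997.

[9] H. Everett III, "Generalized Lagrange multiplier method for solving problems of optimum allocation of resources," *Oper. Res.*, vol. 11, no. 3, 1963.

[10] J. M. Danskin, "The theory of max-min, with applications," *SIAM J. Appl. Math.*, vol. 14, no. 4, 1966.
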